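\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\scl}{\operatorname{sc}}

\title{The optimal local-to-global modulus for\\ $f$-divergence homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontorovich showed that averaging the coordinates of a product experiment increases an $f$-divergence by a bounded factor if and only if it does so for two observations on a binary alphabet. We determine, up to absolute constants, how the global factor depends on the local one. If the local constant is $K$, the largest possible global constant is of order $\sum_{m\ge1}(4K)^{\lceil\log_2m\rceil}/m!$, which grows like $K^{(1+o(1))\log_2\log K}$. The upper bound follows from an inequality valid for every convex generator: the divergence of the averaged experiment is at most an absolute constant times that of a Poisson number of repetitions of the original experiment. This identifies the homogenization constant of each generator up to an absolute factor. We also find the exact order of the loss incurred by testing only two-point likelihood ratios.
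\end{abstract}

\noindent\textbf{Keywords:} $f$-divergence, homogenization, Poissonization, hockey-stick divergence, optimal constants.

\smallskip
\noindent\textbf{MSC Classification:} 60E15, 62B15, 94A17.

\section{Introduction}

Given pairs $(P_i,Q_i)$, $1\le i\le n$, of probability measures on one measurable space, write
\[
 \bP=\bigotimes_iP_i,\qquad \bQ=\bigotimes_iQ_i,\qquad
 \bar P=\frac1n\sum_iP_i,\qquad \bar Q=\frac1n\sum_iQ_i .
\]
We study the size of the least constant $C_f$ for which
\begin{equation}\label{eq:hom}
 D_f(\bar P^{\otimes n}\|\bar Q^{\otimes n})\le C_f\,D_f(\bP\|\bQ)
\end{equation}
holds for all $n$, all spaces and all pairs. A \emph{generator} $f$ is a convex lower semicontinuous function on $[0,\infty)$, finite on $(0,\infty)$, with $f(1)=0$. Subtracting a tangent at $1$, we assume $f\ge0$, and we exclude $f\equiv0$.

Let $K_f$ be the least constant in \eqref{eq:hom} when $n=2$ and the space is $\{0,1\}$. Let $A_f$ be the least constant in
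\[
 \E f(YY')\le A_f\,\E f(Y),
\]
where $Y,Y'$ are independent copies of a positive mean-one variable with at most two values. Kontorovich \cite[Theorem~2.1]{K} proved that $C_f$, $K_f$ and $A_f$ are finite simultaneously. He also proved $C_f\le\mathcal C(2A_f)$ and $C_f\le\mathcal C(16K_f+4)$ for a universal function $\mathcal C$. That function is not explicit, and its optimal growth was left open.

We determine the optimal modulus in both parametrizations, up to absolute constant factors. It grows faster than any polynomial. The main step is a comparison with Poisson repetition that needs no hypothesis on $f$. It shows that, for each generator, families with a single informative coordinate are extremal in \eqref{eq:hom} up to an absolute factor.

Throughout, $N\sim\Pois(1)$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such factors. A least constant is $\infty$ if no finite constant works.

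\section{A quantitative local-to-global principle}

For $x\ge1$ put
\[
 \Lambda(x)=\sum_{m\ge1}\frac{x^{\lceil\log_2m\rceil}}{m!}.
\]

\begin{theorem}[Optimal modulus]\label{thm:main}
For all $A\ge2$ and $K\ge1$,
\[
 \sup\{C_f:A_f\le A\}\asymp\Lambda(A),\qquad
 \sup\{C_f:K_f\le K\}\asymp\Lambda(4K).
\]
The lower bounds remain valid if \eqref{eq:hom} is required only on the alphabet $\{0,1\}$.
\end{theorem}

As $x\to\infty$ (see Section~\ref{sec:quant}),
\begin{equation}\label{eq:growth}
 \log\Lambda(x)=(\log_2x)\bigl(\log\log x-\log\log\log x+O(1)\bigr).
\end{equation}

\subsection{A Poisson comparison}

Let $\kappa_f$ be the least constant such that, for every pair $(P,Q)$,
\begin{equation}\label{eq:kappa}
 \E D_f(P^{\otimes N}\|Q^{\otimes N})\le\kappa_f\,D_f(P\|Q).
\end{equation}

\begin{theorem}[Poisson comparison]\label{thm:poisson}
There is an absolute constant $C$ such that, for every generator and every family $(P_i,Q_i)$,
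\begin{equation}\label{eq:poisson}
 D_f(\bar P^{\otimes n}\|\bar Q^{\otimes n})\le C\,\E D_f(\bP^{\otimes N}\|\bQ^{\otimes N}).
\end{equation}
Moreover, $\kappa_f\le C_f\le C\kappa_f$.
\end{theorem}

\subsection{The scalar criterion}

Let $\kappa_f^\circ$ be the least constant in \eqref{eq:kappa} for strictly positive pairs on $\{0,1\}$. For $0<r<1<t$ put
\begin{equation}\label{eq:ab}
 a=\frac{t-1}{t-r},\qquad b=\frac{1-r}{t-r}.
\end{equation}
Then $\kappa_f^\circ$ is the least constant in the two-parameter inequality
\[
 \E f(r^{N_a}t^{N_b})\le\kappa_f^\circ\,[af(r)+bf(t)],
\]
where $N_a,N_b$ are independent Poisson variables with means $a,b$. Let $\nu(x)=\min\{k\ge1:k!\ge x\}$, so that $\nu(x)\sim\log x/\log\log x$.

\begin{theorem}[Scalar estimate]\label{thm:scalar}
If $\kappa_f^\circ<\infty$, then
\[
 \kappa_f^\circ\le C_f\le C\,\nu(\kappa_f^\circ)\,\kappa_f^\circ .
\]
There are generators with arbitrarily large finite $\kappa_f^\circ$ for which $C_f\ge c\,\nu(\kappa_f^\circ)\,\kappa_f^\circ$.
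\end{theorem}

\section{Related work}

The closest work is \cite{K}. When the squared Hellinger distances of the coordinates sum to at most $1/4$, it gives the bound $K^{O(\log\log K)}$. In the remaining range its bound involves the constant in a theorem of Klass \cite{Klass}, and it gives no lower bound on the modulus. We take from \cite{K} the labelling and Poissonization steps, the nested two-point decomposition, and the two-factor estimates recalled in Lemma~\ref{lem:known}. We use neither its thinning inequality nor Klass's theorem.

For total variation, \eqref{eq:hom} was proved for Bernoulli products in \cite{KBer} and in general in \cite{KTV}, with constant below $6.72$. We do not improve that value. Total variation between products is evaluated up to constants in \cite{AKVZ}. The truncated moments in Lemma~\ref{lem:moments} are of the kind used there and in \cite{Klass}.

Theorem~\ref{thm:poisson} has an analogue in symmetric function spaces. Astashkin and Sukochev \cite{AS} showed that the best constant in Rosenthal-type inequalities is comparable to the norm of the Kruglov operator, which sums a Poisson number of copies of a variable. The constant $\kappa_f$ plays the role of that norm, and our proof of $\kappa_f\le C_f$ uses the same binomial limit as their lower bound. The growth \eqref{eq:growth} corresponds to the order $p/\log p$ in Rosenthal's inequality \cite{JSZ}.

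Montgomery-Smith and Pruss \cite{MSP} bound the tail of a sum by the tail of its averaged version, which is the opposite direction to ours. Their comparison dilates the threshold by a constant. Such a dilation would cost a power of $A$ in Theorem~\ref{thm:main}, so our comparison has to preserve the threshold.

\section{Outline of the proof}

Every $f$-divergence is a mixture of hockey-stick divergences. Thus \eqref{eq:poisson} reduces to an inequality for sums of log-likelihood ratios (Section~\ref{sec:reduction}). After Poissonization, each coordinate is sampled an independent Poisson number of times. We separate the large values, whose expected number is bounded, from the rest.

A configuration in which one coordinate supplies $m$ large values has a factor $1/m!$ in its probability. We find the same configuration in $m$ copies of the product experiment, by reading each coordinate until its first small value. Distinct configurations give disjoint events, and the unread entries compensate for the discarded small values. Sections~\ref{sec:moments} and~\ref{sec:completion} carry this out.

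For Theorem~\ref{thm:main} it remains to estimate $\kappa_f$. Iterating the two-factor inequality loses a power of $m$ at $m$ repetitions. The weights $1/m!$ absorb this loss unless $m$ lies just above a power of two, and Section~\ref{sec:twopoint} treats those $m$ separately. The matching examples are in Section~\ref{sec:examples}.

\section{Likelihood reduction}\label{sec:reduction}

\subsection{Hockey-stick divergences}

If $P,Q$ have densities $p,q$ with respect to $\lambda$, then $D_f(P\|Q)=\int qf(p/q)\dd\lambda$. Where $q=0$, the integrand is $p\lim_{t\to\infty}f(t)/t$. For $s\ge0$ put
\[
 H_s(P,Q)=\int(p-e^sq)_+\dd\lambda .
\]
By convexity, there are measures $w_\pm$ on $[0,\infty)$ with
\[
 f(t)=\int(t-e^s)_+\,w_+(\mathrm ds)+\int(1-e^st)_+\,w_-(\mathrm ds).
\]
This gives the standard representation (see \cite{RW})
\begin{equation}\label{eq:mixture}
 D_f(P\|Q)=\int H_s(P,Q)\,w_+(\mathrm ds)+\int H_s(Q,P)\,w_-(\mathrm ds).
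\end{equation}
Each $H_s$ is continuous in total variation, so $D_f$ is lower semicontinuous.

Call a pair \emph{simple} if $P\sim Q$ and $\mathrm dP/\mathrm dQ$ takes finitely many values. Every pair is a total-variation limit of simple pairs with no larger $D_f$. To see this, take $\lambda=(P+Q)/2$, use the densities
\[
 p_k=\tfrac1k+(1-\tfrac1k)\,\E_\lambda\bigl[p\bigm|\lfloor kp\rfloor\bigr],\qquad q_k=2-p_k,
\]
and apply Jensen's inequality. Consequently $\kappa_f$, and the constants $\gamma_m$ defined in Section~\ref{sec:twopoint}, may be computed on simple pairs.

A \emph{log-likelihood variable} is a finitely valued real variable $X$ with $\E e^{-X}=1$. For a simple pair, $X=\log(\mathrm dP/\mathrm dQ)$ is such a variable under $P$, and
\[
 H_s(P,Q)=\E\phi(X-s),\qquad\text{where }\phi(x)=(1-e^{-x})_+ .
\]
The function $\phi$ is nondecreasing, $1$-Lipschitz, and convex as a function of $e^{-x}$. Hence, for every bounded $Z$,
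\begin{equation}\label{eq:J}
 \E\phi(x+Z)\ge\phi\bigl(x-\log\E e^{-Z}\bigr).
\end{equation}
In particular, adding an independent log-likelihood variable to the argument cannot decrease $\E\phi$.

\subsection{Poissonization}

The following estimate is proved in Sections~\ref{sec:moments} and~\ref{sec:completion}.

\begin{theorem}[Comparison of sums]\label{thm:analytic}
Let $X_1,\ldots,X_n$ be independent log-likelihood variables with sum $S$. Let $S^{(m)}$ be a sum of $m$ independent copies of $S$, and let $\widetilde S$ be compound Poisson with intensity $\sum_i\Law(X_i)$. Then, for every $s\ge0$,
\[
 \E\phi(\widetilde S-s)\le C\sum_{m\ge1}\frac1{m!}\,\E\phi(S^{(m)}-s).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
By \eqref{eq:mixture} and symmetry, it suffices to prove \eqref{eq:poisson} for each $H_s$. By continuity we may assume that the pairs are simple, with log-likelihood variables $X_i$.

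Let $\bar X_1,\bar X_2,\ldots$ be independent with law $n^{-1}\sum_i\Law(X_i)$. Revealing the sampled coordinate indices can only increase $H_s$. Also $\Pp(\Pois(n)\ge n)\ge1/2$ by \cite[Lemma~13.1]{K}. With \eqref{eq:J}, these facts give
\[
 H_s(\bar P^{\otimes n},\bar Q^{\otimes n})
 \le\E\phi(\bar X_1+\cdots+\bar X_n-s)\le2\,\E\phi(\widetilde S-s).
\]
Theorem~\ref{thm:analytic} now yields \eqref{eq:poisson}, and hence $C_f\le C\kappa_f$.

Conversely, let $(P_1,Q_1)=(P,Q)$, and for $i\ge2$ let $P_i=Q_i$ be the point mass at an additional symbol. Then \eqref{eq:hom} reads
\[
 \E D_f(P^{\otimes N_n}\|Q^{\otimes N_n})\le C_fD_f(P\|Q),
\]
where $N_n$ is binomial with parameters $(n,1/n)$. Letting $n\to\infty$, Fatou's lemma gives $\kappa_f\le C_f$.
\end{proof}

\section{Two-point reduction}\label{sec:twopoint}

Let $\gamma_m$ be the least constant in $D_f(P^{\otimes m}\|Q^{\otimes m})\le\gamma_mD_f(P\|Q)$. It is nondecreasing in $m$ and satisfies $\gamma_{mk}\le\gamma_m\gamma_k$. Also $\kappa_f\le\sum_{m\ge1}\gamma_m/m!$.

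For $x,y>0$, let $\rho(x,y)$ be the binary pair with likelihood ratios $r=e^{-x}$ and $t=e^y$. Its $Q$-masses are $a,b$ from \eqref{eq:ab}. Let $\rho(0,0)$ be a pair with $P=Q$. We write $D_f(\rho)$ for the divergence of a pair $\rho$.

\begin{lemma}[{\cite[Corollary~2.2, Lemma~6.2, Proposition~6.3]{K}}]\label{lem:known}
\leavevmode
\begin{enumerate}
\item[(a)] The likelihood ratio of a simple pair has the same law as in the following experiment: draw and reveal a label $(x,y)$ from a finite set that is totally ordered coordinatewise, then observe $\rho(x,y)$. The label has the same law under both hypotheses.
\item[(b)] If $a^2f(r^2)+b^2f(t^2)\le M[af(r)+bf(t)]$ for all $0<r<1<t$, then $A_f\le M+2$. Moreover, $\gamma_2\le2A_f$.
\end{enumerate}
\end{lemma}

Increasing $x$ or $y$ increases the likelihood ratio of $\rho(x,y)$ in convex order. It therefore cannot decrease the divergence of a product that has $\rho(x,y)$ as a factor.

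\subsection{Repetition under an endpoint bound}

In this subsection, suppose that $B\ge1$ and that
\begin{equation}\label{eq:B}
 \max\{a^2f(r^2),\,b^2f(t^2)\}\le B\,[af(r)+bf(t)],\qquad 0<r<1<t.
\end{equation}
This holds with $B=A$ if $A_f\le A$. It holds with $B=4K$ if $K_f\le K$: as in \cite{K}, average the binary pair with an uninformative point mass at one symbol, and keep only the outcome that repeats the other symbol. Lemma~\ref{lem:known}(b) gives $\gamma_2\le4B+4\le8B$, so
\begin{equation}\label{eq:crude}
 \gamma_m\le(8B)^{\lceil\log_2m\rceil}.
\end{equation}

Define
\[
 g(y)=e^{-y}f(e^y)\one_{\{y>0\}}=\int\phi(y-s)\,w_+(\mathrm ds),
 \qquad
 \eps(x,y)=\frac{1-e^{-y}}{e^x-1}.
\]
The function $g$ is nondecreasing. The function $\eps$ decreases in $x$. In $y$ it is increasing and concave, and it vanishes at $y=0$. In $\rho(x,y)$, the log-likelihood value $y$ has $P$-probability $1/(1+\eps(x,y))$.

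\begin{lemma}[Iterated doubling]\label{lem:run}
Let $j\ge5$, $k=2^{j-1}$ and $\eps=\eps(x,y)$. Then
\[
 (1+\eps/2)^{-k/2}\,g(2ky)\le C(B+2)^jD_f(\rho(x,y)).
\]
\end{lemma}

\begin{proof}
Fix $x$ and put
\[
 G(y)=(1+\eps(x,y))\,D_f(\rho(x,y))=g(y)+\eps(x,y)\,e^xf(e^{-x}).
\]
The bound on $b^2f(t^2)$ in \eqref{eq:B} says that $g(2y)\le B(1+\eps(x,y))G(y)$. Since $\eps(x,2y)\le2\eps(x,y)$, it follows that $G(2y)\le(B+2)(1+\eps(x,y))G(y)$. Iterating,
\[
 g(2^jy)\le(B+2)^jD_f(\rho(x,y))\,(1+\eps)\prod_{i=0}^{j-1}(1+2^i\eps).
\]
For $i\le j-6$, Bernoulli's inequality gives $1+2^i\eps\le(1+\eps/2)^{2^{i+1}}$, and these exponents sum to at most $k/8$. Each of the six remaining factors is at most $1+k\eps\le32(1+\eps/2)^{k/16}$. The exponents total at most $k/2$.
\end{proof}

\begin{lemma}[Just above a power of two]\label{lem:rec}
Let $j\ge5$, $k=2^{j-1}$ and $k<m\le k+3$. Then
\[
 \gamma_m\le4m\gamma_{m-1}+C(B+2)^j .
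\]
\end{lemma}

\begin{proof}
Take a simple pair with divergence $D$, and let $X_1,\ldots,X_m$ be independent copies of its log-likelihood variable. The divergence of the $m$th power is $\E g(\sum_lX_l)$ plus the same expression for the reversed pair and the generator $tf(1/t)$. That generator also satisfies \eqref{eq:B} and has the same $\gamma_m$. So it suffices to prove
\begin{equation}\label{eq:half}
 \E g\Bigl(\sum_lX_l\Bigr)\le\bigl[2m\gamma_{m-1}+C(B+2)^j\bigr]D .
\end{equation}
Deleting a nonpositive summand does not decrease $g$. Hence the event that some $X_l\le0$ contributes at most $m\gamma_{m-1}D$.

For the remaining event, use Lemma~\ref{lem:known}(a) and condition on the $m$ labels, sorted so that $(x_1,y_1)\ge\cdots\ge(x_m,y_m)$. Put $\rho_l=\rho(x_l,y_l)$ and $d_l=D_f(\rho_l)$. Then $d_1\ge\cdots\ge d_m$ and $\E\sum_ld_l=mD$, so
\begin{equation}\label{eq:order}
 \E d_l\le mD/l .
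\end{equation}
If some label is $(0,0)$, the event that all $X_l>0$ is impossible. Otherwise its conditional contribution is
\[
 U=g\Bigl(\sum_ly_l\Bigr)\prod_l\frac1{1+\eps(x_l,y_l)}.
\]

Suppose first that $y_{m-1}+y_m\le y_1$. Replace $\rho_{m-1}\otimes\rho_m$ by the single factor $\rho(x_1,y_{m-1}+y_m)$. Monotonicity and concavity of $\eps$ give
\[
 1+\eps(x_1,y_{m-1}+y_m)\le\bigl(1+\eps(x_{m-1},y_{m-1})\bigr)\bigl(1+\eps(x_m,y_m)\bigr).
\]
Thus the all-positive outcome keeps its log-likelihood value, and its probability does not decrease. All $m-1$ labels are now at most $(x_1,y_1)$. Therefore $U\le D_f(\rho_1^{\otimes(m-1)})\le\gamma_{m-1}d_1$.

Suppose instead that $y_{m-1}+y_m>y_1$. Then $y_l>y_1/2$ for every $l<m$. With $h=\lceil m/2\rceil$,
\[
 \sum_ly_l\le2(h-1)y_h+(m-h+1)y_h\le\tfrac32my_h\le2ky_h .
\]
For $h\le l<m$ we have $\eps(x_l,y_l)\ge\eps(x_h,y_h/2)\ge\eps(x_h,y_h)/2$, and there are at least $k/2$ such indices. Lemma~\ref{lem:run} gives $U\le C(B+2)^jd_h$.

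In both cases $U\le\gamma_{m-1}d_1+C(B+2)^jd_h$. Taking expectations and using \eqref{eq:order} proves \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Put $b_j=(B+2)^j/(2^{j-1}+1)!$, so that $\sum_{j\ge1}b_j\le\Lambda(B+2)$. By \eqref{eq:crude}, the terms with $m\le16$ contribute at most $8^4\Lambda(B)$ to $\sum_m\gamma_m/m!$.

Let $j\ge5$ and $k=2^{j-1}$. Again by \eqref{eq:crude},
\[
 \sum_{m=k+4}^{2k}\frac{\gamma_m}{m!}\le\frac{16k^3B^j}{(k+4)!}\le16b_j,
 \qquad
 \frac{\gamma_k}{k!}\le\frac{k^3B^{j-1}}{k!}\le b_{j-1}.
\]
For $k<m\le k+3$, Lemma~\ref{lem:rec} gives
\[
 \frac{\gamma_m}{m!}\le\frac{4\gamma_{m-1}}{(m-1)!}+Cb_j .
\]
Each of these three terms is therefore at most $C(b_{j-1}+b_j)$.

Summing over $j$ yields $\kappa_f\le C\Lambda(B+2)$, which is at most $C\Lambda(B)$ by \eqref{eq:shift} below. Apply Theorem~\ref{thm:poisson}, with $B=A$ or $B=4K$.
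\end{proof}

\subsection{The scalar estimate}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:scalar}]
Write $\kappa^\circ=\kappa_f^\circ$. Clearly $\kappa^\circ\le\kappa_f\le C_f$.

Take a simple pair with divergence $D$, and let $\rho$ be its random component from Lemma~\ref{lem:known}(a), so that $\E D_f(\rho)=D$. Given $m$ independent components $\rho_1,\ldots,\rho_m$, replace each by the largest. This bounds the divergence of their product by $\sum_lD_f(\rho_l^{\otimes m})$, whence
\[
 D_f(P^{\otimes m}\|Q^{\otimes m})\le m\,\E D_f(\rho^{\otimes m}).
\]
It follows that, for every $L\ge1$,
\[
 \sum_{m\le L}\frac{D_f(P^{\otimes m}\|Q^{\otimes m})}{m!}\le eL\kappa^\circ D,
 \qquad\text{and}\qquad
 \gamma_m\le e\,m\,m!\,\kappa^\circ .
\]
With $u=\lceil\sqrt m\,\rceil$, we get $\gamma_m\le\gamma_u^2\le(e\,u\,u!\,\kappa^\circ)^2\le C(\kappa^\circ)^2\sqrt{m!}$. Hence
\[
 \sum_{m>L}\frac{\gamma_m}{m!}\le\frac{C(\kappa^\circ)^2}{\sqrt{L!}} .
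\]
Take $L=2\nu(\kappa^\circ)$, for which $L!\ge(\kappa^\circ)^2$. Then $\kappa_f\le C\nu(\kappa^\circ)\kappa^\circ$, and Theorem~\ref{thm:poisson} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Powers of the log-likelihood ratio}

Let $f(t)=t(\log t)_+^p$ with $p\ge1$, so that $D_f=\E X_+^p$ for simple pairs. Minkowski's inequality gives $\gamma_m\le m^p$. Equality holds for a pair whose likelihood ratio is $P$-almost surely a constant greater than one. Thus $\kappa_f=\E N^p$, and $C_f\asymp\E N^p$ uniformly in $p$. For integer $p$, this is the $p$th Bell number.

\subsection{Extremal generators}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:extremal}
For $\beta\ge2$, let $s_i=2(2^i-1)\log(\beta+1)$ and
\[
 f(t)=\sum_{i\ge0}\beta^i(t-e^{s_i})_+ .
\]
Then $A_f\le\beta+5$ and $4K_f\le\beta+14$. Any constant for which \eqref{eq:hom} holds on $\{0,1\}$ is at least $\Lambda(\beta)/(2e)$.
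\end{proposition}

\begin{proof}
Here $D_f=\sum_i\beta^iH_{s_i}$ and $e^{s_{i+1}}=(\beta+1)^2e^{2s_i}$. For $p,q\in[0,1]$ we have $(p^2-q^2)_+\le2(p-q)_+$ and
\[
 \beta(p^2-e^{s_{i+1}}q^2)_+\le(\beta+1)(p-e^{s_i}q)_+ .
\]
Indeed, if the left side is positive, then $e^{s_i}q<p/(\beta+1)$, and the right side is at least $\beta p$.

Given nonnegative numbers $h_i$, put $h_0'=2h_0$ and $h_{i+1}'=(1+1/\beta)h_i$. If $(p-e^{s_i}q)_+\le h_i$ for all $i$, the preceding inequalities give
\begin{equation}\label{eq:hprime}
 (p^2-e^{s_i}q^2)_+\le h_i',\qquad
 \sum_i\beta^ih_i'\le(\beta+3)\sum_i\beta^ih_i .
\end{equation}
For a binary pair with $p=P(1)\ge q=Q(1)$, the outcome $00$ contributes nothing to $H_s$. Each mixed outcome contributes at most $(p-e^sq)_+$. Hence
\begin{equation}\label{eq:sq}
 H_s(P^{\otimes2},Q^{\otimes2})\le(p^2-e^sq^2)_++2H_s(P,Q).
\end{equation}
Taking $h_i=H_{s_i}(P,Q)$ proves $A_f\le\beta+5$.

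Now take two binary pairs, with $p_l=P_l(1)$ and $q_l=Q_l(1)$. Name the symbols so that the averages satisfy $\bar p\ge\bar q$. Put $h_i=H_{s_i}(\bP,\bQ)$, which dominates each $H_{s_i}(P_l,Q_l)$ and hence $H_{s_i}(\bar P,\bar Q)$. For fixed $i$, let $u_l=e^{s_i/2}q_l$ and $z_{ll'}=(p_lp_{l'}-u_lu_{l'})_+$.

We have $z_{12}\le h_i$, and $\max\{z_{11},z_{22}\}\le h_i'$ by \eqref{eq:hprime}. The identity
\[
 (p_1p_2-u_1u_2)^2-(p_1^2-u_1^2)(p_2^2-u_2^2)=(p_1u_2-p_2u_1)^2
\]
shows that $\min\{z_{11},z_{22}\}\le z_{12}$. Therefore
\[
 (\bar p^2-e^{s_i}\bar q^2)_+\le\tfrac14(z_{11}+z_{22}+2z_{12})\le\tfrac14h_i'+\tfrac34h_i .
\]
Together with \eqref{eq:hprime} and \eqref{eq:sq}, this gives $K_f\le(\beta+14)/4$.

For the lower bound, take $P_1=\delta_1$, $Q_1(1)=e^{-y}$, and $P_l=Q_l=\delta_0$ for $l\ge2$. The product divergence is $g(y)=\sum_i\beta^i\phi(y-s_i)$. In the averaged experiment, an outcome with $m\ge1$ ones has log-likelihood ratio at least
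\[
 my+(n-1)\log(1-1/n)\ge my-1 .
\]
Letting $n\to\infty$, any admissible constant is at least
\[
 \frac1e\sum_{m\ge1}\frac{g(my-1)}{m!\,g(y)} .
\]
Take $y=s_i$ and let $i\to\infty$. We have $g(s_i)\le2\beta^{i-1}$. For fixed $m$ and $j=\lceil\log_2m\rceil$, the inequality $m>2^{j-1}$ gives $ms_i-1-s_{i+j-1}\to\infty$. Hence $\liminf_ig(ms_i-1)/g(s_i)\ge\beta^j/2$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For $A\ge7$ take $\beta=A-5$, and for $K\ge4$ take $\beta=4K-14$. Then use \eqref{eq:shift}. In the remaining ranges $\Lambda$ is bounded, and relative entropy suffices: it has $A_f=2$, $K_f\le1$, and constant at least $1$ already for $n=1$.
\end{proof}

\subsection{The loss in the scalar estimate}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:scalar}]
Fix $k\ge2$, put $W=(k+1)!$, and let $s$ be large in terms of $k$. Let $f$ be the generator with $w_-=0$ and
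\[
 g(y)=\phi(y)+W\sum_{1\le m\le s}\frac{\phi(y+1-s/m)}{m!}+W^2\phi(y-s).
\]

Suppose that $y$ has $P$-probability $p$ in $\rho(x,y)$. Then $D_f(\rho(x,y))=pg(y)$. In $N$ repetitions, the value $y$ occurs $m\ge1$ times with probability at most $p/m!$, and all other values are negative. Thus
\[
 \kappa_f^\circ\le\sup_{y>0}\sum_{m\ge1}\frac{g(my)}{m!\,g(y)} .
\]
The first two terms of $g(my)$ total at most $(1+2W)m\phi(y)$. For the third term and $m\le s$, use $\phi(my-s)\le2\phi(y+1-s/m)$. For $m>s$, use $\phi(my-s)\le m\phi(y)$, with $s$ so large that $W^2\sum_{m>s}m/m!\le1$. These bounds give $\kappa_f^\circ\le CW$.

Put $y_0=s/k-1$ and $y_1=y_0+2k$. For large $s$ we have $y_1<s/(k-1)-1$, so
\[
 g(y_0)\le1+W\sum_{m>k}\frac1{m!}\le3,\qquad
 g(y_1)\le1+W\sum_{m\ge k}\frac1{m!}\le k+4 .
\]
Let $P$ give masses $1-1/k$ and $1/k$ to two symbols with log-likelihood ratios $y_0$ and $y_1$. Let $Q$ put its remaining mass on a third symbol. Then $D_f(P\|Q)\le6$.

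In $k$ repetitions, $y_1$ occurs with $P$-probability at least $1/2$. The log-likelihood ratio is then at least $s+k$, so $D_f(P^{\otimes k}\|Q^{\otimes k})\ge W^2/4$. Hence
\[
 C_f\ge\kappa_f\ge\frac{W^2}{24e\,k!}\ge ckW\ge c\,\nu(\kappa_f^\circ)\,\kappa_f^\circ .
\]
As $k\to\infty$ we have $C_f\to\infty$, and the upper bound in Theorem~\ref{thm:scalar} forces $\kappa_f^\circ\to\infty$.
\end{proof}

\section{Quantitative dependence}\label{sec:quant}

We have used the estimate
\begin{equation}\label{eq:shift}
 \Lambda(x+14)\le C\Lambda(x),\qquad x\ge1.
\end{equation}
Considering $j\le x$ and $j>x$ separately gives $(x+14)^j\le e^{14}x^j+(j+14)^j$. With $j=\lceil\log_2m\rceil$, the series $\sum_m(j+14)^j/m!$ converges. Since $\Lambda\ge1$, this proves \eqref{eq:shift}.

For \eqref{eq:growth}, put $p=\log_2x$. Then $\Lambda(x)$ lies between $\sum_mm^p/m!$ and $2^p$ times that sum. The inequality $m^p\le(p/(e\log p))^pp^m$ bounds the sum above by $(p/\log p)^p$. The single term $m=\lceil p/\log p\rceil$ bounds it below by $(cp/\log p)^p$.

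The absolute constant that our proof gives in \eqref{eq:poisson} is very large. We do not determine its best value, nor whether the ratios in Theorem~\ref{thm:main} have limits.

\section{Truncated moments at the natural scale}\label{sec:moments}

For a log-likelihood variable $S$, let $\scl(S)$ be the largest $\sigma\ge0$ such that
\begin{equation}\label{eq:scale}
 \E\phi(x+S)\ge\tfrac12\phi(x+\sigma)\qquad\text{for all }x\in\R.
\end{equation}
The admissible $\sigma\ge0$ form a closed interval. It contains $0$ by \eqref{eq:J}, and it is bounded because $S$ is bounded. Also by \eqref{eq:J}, adding an independent log-likelihood variable cannot decrease $\scl(S)$.

\begin{lemma}[Truncated moments]\label{lem:moments}
Let $X_1,\ldots,X_n$ be independent log-likelihood variables with sum $S$. Let $\sigma>0$ satisfy $\sigma\ge\scl(S)$, and put $\tau=\sigma/2$. Then
\begin{align}
 \sum_i\Pp(X_i>\tau)&\le C,\label{eq:m1}\\
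 \sum_i\E[1-e^{-X_i};X_i>\tau]&\le C\tau,\label{eq:m2}\\
 \sum_i\E[e^{zX_i/\tau}-1;X_i\le\tau]&\le Ce^z,\qquad z\ge0.\label{eq:m3}
\end{align}
If $\scl(S)=0$, then every $X_i$ vanishes almost surely.
\end{lemma}

\begin{proof}
We first localize the partial sums $S_i=X_1+\cdots+X_i$. Since \eqref{eq:scale} fails for $2\sigma$, there is $s\in\R$ with
\[
 1-e^s\le\E\phi(S-s)<\tfrac12\phi(2\sigma-s),
\]
where the first inequality is \eqref{eq:J}. This forces $s<2\sigma$ and $e^s(2-e^{-2\sigma})>1$. The latter gives $s>-2\sigma$, because $u(2-u)\le1$ for all $u$. Consequently, for every $i$,
\[
 \E\phi(S_i-2\sigma)\le\E\phi(S-s)<\tfrac12\phi(4\sigma).
\]
By Markov's inequality, $\Pp(S_i>6\sigma)\le1/2$. Since $\phi$ is $1$-Lipschitz and $\E e^{-S_i}=1$,
\begin{equation}\label{eq:tv}
 \E(S_i)_-\le\E(e^{-S_i}-1)_+=\E\phi(S_i)\le\min\{1,4\sigma\}.
\end{equation}
Hence $\Pp(S_i<-16\sigma)\le1/4$, and so $\Pp(|S_i|\le16\sigma)\ge1/4$. If $\scl(S)=0$, letting $\sigma\downarrow0$ in \eqref{eq:tv} shows that every $S_i$ is zero.

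For a log-likelihood variable $X$, define
\[
 \delta_X(s)=\E\phi(X-s)-\phi(-s)=
 \begin{cases}\E(1-e^{s-X})_+,&s\ge0,\\ \E(e^{s-X}-1)_+,&s<0.\end{cases}
\]
Then $0\le\delta_X\le\E\phi(X)$. Telescoping gives a discrete form of Tanaka's formula:
\[
 \delta_S(s)=\sum_i\E\,\delta_{X_i}(s-S_{i-1}).
\]
Integrate over $|s|\le17\sigma$, and keep the event $|S_{i-1}|\le16\sigma$ in the $i$th term. With $\bar\tau=\min\{\tau,1\}$, we obtain
\begin{equation}\label{eq:occupation}
 \sum_i\int_{-\tau}^{\tau}\delta_{X_i}(s)\dd s\le136\,\sigma\min\{1,4\sigma\}\le C\tau\bar\tau .
\end{equation}
The $i$th integral equals $\E\omega(X_i)$, where
\[
 \omega(x)=\int_0^\tau(1-e^{s-x})_+\dd s+\int_{-\tau}^0(e^{s-x}-1)_+\dd s .
\]
This function satisfies
\begin{align*}
 \omega(x)&=x-1+e^{-x}\ge\tfrac13\min\{x^2,|x|\}\ge\frac{\bar\tau x^2}{3\tau},&&|x|\le\tau,\\
 \omega(x)&\ge\frac\tau2(1-e^{-x/2})\ge\frac\tau4(1-e^{-x})\ge\frac{\tau\bar\tau}8,&&x>\tau,\\
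 \omega(x)&\ge\frac{\bar\tau}2(e^{-x-\bar\tau/2}-1)\ge\frac{\bar\tau}6(e^{-x}-1),&&x<-\tau.
\end{align*}
The second line keeps only $s\in[0,\tau/2]$. The third keeps only $s\in[-\bar\tau/2,0]$, and uses $e^{|x|}-1\le(e^{1/2}+1)(e^{|x|-\bar\tau/2}-1)$.

The second line and \eqref{eq:occupation} prove \eqref{eq:m1} and \eqref{eq:m2}. For \eqref{eq:m3}, put $Y_i=X_i\one_{\{|X_i|\le\tau\}}$. In all three ranges,
\[
 Y_i-(1-e^{-X_i})\le\frac{6\,\omega(X_i)}{\bar\tau},\qquad
 Y_i^2\le\frac{3\tau\,\omega(X_i)}{\bar\tau}.
\]
Since $\E(1-e^{-X_i})=0$, we get $\sum_i\E Y_i\le C\tau$ and $\sum_i\E Y_i^2\le C\tau^2$. Finally,
\[
 (e^{zX_i/\tau}-1)\one_{\{X_i\le\tau\}}\le e^{zY_i/\tau}-1\le\frac{zY_i}\tau+\frac{e^zY_i^2}{\tau^2},
\]
and taking expectations proves \eqref{eq:m3}.
\end{proof}

\section{Completion of the Poisson comparison}\label{sec:completion}

We prove Theorem~\ref{thm:analytic}. Discard every $X_i$ that vanishes almost surely. If at most one variable remains, then $\widetilde S$ has the law of $S^{(N)}$ and the claim is immediate. Otherwise $n\ge2$, and by Lemma~\ref{lem:moments}
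\[
 \sigma=\min_i\scl(S-X_i)>0 .
\]
Let $i_0$ attain the minimum, and put $\tau=\sigma/2$. Lemma~\ref{lem:moments} applies with this $\sigma$ to every subfamily that omits $i_0$.

\subsection{Separating the large values}

Put $p_i=\Pp(X_i>\tau)$ and $q_i=\E[e^{-X_i};X_i>\tau]\le p_i$. Divide the indices into
\[
 I=\{i_0\}\cup\{i:p_i>1/2\},\qquad L=\{1,\ldots,n\}\setminus I .
\]
By \eqref{eq:m1} and \eqref{eq:m2},
\begin{equation}\label{eq:light}
 |I|\le C,\qquad \prod_{i\in L}(1-p_i)\ge c,\qquad
 d:=\sum_{i\in L}\log\frac{1-q_i}{1-p_i}\le2\sum_{i\in L}(p_i-q_i)\le C\tau .
\end{equation}

Let $\mathbf J$ have independent Poisson coordinates, with mean $1$ for $i\in I$ and mean $p_i$ for $i\in L$. For $\bk=(k_1,\ldots,k_n)$ in the support of $\mathbf J$, let $T_\bk$ be a sum of independent variables, $k_i$ of them of type $i$. A variable of type $i$ has the law of $X_i$ if $i\in I$, and the law of $X_i$ given $X_i>\tau$ if $i\in L$.

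By Poisson splitting, $\widetilde S$ has the law of $T_{\mathbf J}+R$. Here $R$ is an independent compound Poisson variable, whose intensity is the restriction of $\sum_{i\in L}\Law(X_i)$ to $(-\infty,\tau]$. Put $V=\lceil(R+d)_+/\sigma\rceil$. Then $R\le V\sigma-d$, so
\begin{equation}\label{eq:split}
 \E\phi(\widetilde S-s)\le\sum_{v\ge0}\Pp(V=v)\sum_\bk\Pp(\mathbf J=\bk)\,\E\phi(T_\bk+v\sigma-d-s).
\end{equation}
For $v\ge2$, the event $V=v$ implies $R/\tau>2v-C$. By \eqref{eq:m3}, $\E e^{zR/\tau}\le\exp(Ce^z)$. Chernoff's bound with $z=\log v$ gives $\Pp(V=v)\le C^vv^{-2v}$. Hence
\begin{equation}\label{eq:V}
 \sum_{v\ge0}4^v(v+1)!\,\Pp(V=v)\le C .
\end{equation}

\subsection{Embedding a configuration}

Let $X_{il}$, for $i\le n$ and $l\ge1$, be independent with $X_{il}\sim X_i$. Realize $S^{(m)}$ as the sum of the first $m$ columns of this array. For $i\in L$, let $G_i$ be the length of the initial run of entries exceeding $\tau$ in row $i$.

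Fix $v$ and $\bk$. Let $k'\ge k''$ be the two largest entries of $\bk$, counted with multiplicity, and choose $i'$ with $k_{i'}=k'$. Define
\[
 m=m(\bk,v)=\max\{k',\,k''+v+1\}
\]
and
\[
 \mathcal E(\bk_L,m)=\bigl\{\min\{G_i,m\}=k_i\text{ for all }i\in L\bigr\}.
\]
This event has probability at least $\prod_{i\in L}p_i^{k_i}(1-p_i)$. With $\bk!=\prod_ik_i!$, \eqref{eq:light} therefore gives
\begin{equation}\label{eq:prob}
 \Pp(\mathbf J=\bk)\le\frac C{\bk!}\,\Pp(\mathcal E(\bk_L,m)).
\end{equation}

Conditionally on $\mathcal E(\bk_L,m)$, the entries of the first $m$ columns remain independent. They fall into four disjoint groups.
\begin{enumerate}
\item The first $k_i$ entries of each row $i$. Their sum has the law of $T_\bk$.
\item The entries $X_{i,k_i+1}$ with $i\in L$ and $k_i<m$. Each is conditioned to be at most $\tau$, so its negative exponential has mean $(1-q_i)/(1-p_i)\ge1$. Their sum $Z$ thus satisfies $\log\E e^{-Z}\le d$.
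\item The entries in rows $i\ne i'$ and columns $k''+2,\ldots,k''+v+1$. They are unconditioned and form $v$ independent copies of $S-X_{i'}$.
\item All other entries. They are unconditioned log-likelihood variables.
\end{enumerate}
Apply \eqref{eq:J} to the second and fourth groups. Apply \eqref{eq:scale} $v$ times to the third, using $\scl(S-X_{i'})\ge\sigma$. This gives
\[
 \E\bigl[\phi(S^{(m)}-s)\bigm|\mathcal E(\bk_L,m)\bigr]\ge2^{-v}\,\E\phi(T_\bk+v\sigma-d-s).
\]
Combining with \eqref{eq:prob},
\begin{equation}\label{eq:embed}
 \Pp(\mathbf J=\bk)\,\E\phi(T_\bk+v\sigma-d-s)
 \le\frac{C\,2^v}{\bk!}\,\E\bigl[\phi(S^{(m)}-s);\mathcal E(\bk_L,m)\bigr].
\end{equation}

\subsection{Summing the weights}

Put
\[
 \pi_m(\bk_I)=\prod_{i\in I:\,k_i\ne m}2^{-k_i},
 \qquad\text{so that}\qquad
 \sum_{\bk_I}\pi_m(\bk_I)\le3^{|I|}\le C .
\]
We claim that, for $m=m(\bk,v)$,
\begin{equation}\label{eq:weight}
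 \frac{m!}{\bk!}\le C\,2^v(v+1)!\,\pi_m(\bk_I).
\end{equation}
We use $1/k!\le2^{1-k}$. If $m=k'$, then
\[
 \frac{m!}{\bk!}\le\prod_{i\in I\setminus\{i'\}}2^{1-k_i}\le2^{|I|}\pi_m(\bk_I).
\]
Otherwise $m=k''+v+1$, and
\[
 m!\le2^m\,k''!\,(v+1)!,\qquad
 \frac1{\bk!}\le\frac{2^{k'+k''}}{k'!\,k''!}\,2^{|I|}\pi_m(\bk_I).
\]
Multiplying these bounds proves \eqref{eq:weight}, since $2^{k'+2k''}/k'!\le8^{k'}/k'!\le e^8$.

Now fix $v$, insert \eqref{eq:weight} into \eqref{eq:embed}, and sum over $\bk$, grouping the terms by the value of $m(\bk,v)$. For each $m$, the events $\mathcal E(\bk_L,m)$ are disjoint as $\bk_L$ varies, and the weights $\pi_m(\bk_I)$ have bounded sum. Therefore
\[
 \sum_\bk\Pp(\mathbf J=\bk)\,\E\phi(T_\bk+v\sigma-d-s)
 \le C\,4^v(v+1)!\sum_{m\ge1}\frac1{m!}\,\E\phi(S^{(m)}-s).
\]
Substituting into \eqref{eq:split} and using \eqref{eq:V} proves Theorem~\ref{thm:analytic}.\qed

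\end{document}
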